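\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\effdim}{\mathrm{eff.}\dim}
\DeclareMathOperator{\rank}{rank}

\title[Short proofs for effective dimension]{Short proofs for the effective dimension of finite semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, with a weaker hypothesis, of the Mazorchuk--Steinberg
bound on the dimension needed to represent a finite semigroup injectively by
matrices. We also derive their formulae for generalized group mapping
semigroups and for the classical families of semigroups from a single rank
inequality.
\end{abstract}

\maketitle

\section{Introduction}

A linear representation of a finite semigroup $S$ over a field $\Bbbk$ is
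called \emph{effective} when distinct elements act by distinct operators. The
least dimension in which this is possible is the \emph{effective dimension}
$\effdim_{\Bbbk}(S)$. Mazorchuk and Steinberg~\cite{MS} made a systematic study
of this invariant. Among the problems they treat are the following two.
\begin{enumerate}[$($a$)$]
\item How large can the effective dimension be, in terms of $|S|$?
\item What is its value for the standard families of semigroups?
\end{enumerate}

Write $S^{\bullet}$ for $S$ if $S$ is a monoid, and for $S$ with an identity
adjoined otherwise. The answer to (a) is \cite[Theorem~4]{MS}:
\begin{equation*}
\effdim_{\Bbbk}(S)\le |S^{\bullet}|-1,
\end{equation*}
provided that the minimal ideal of $S$ is not a group of order divisible by the
characteristic of $\Bbbk$. We take this to be the main theorem of~\cite{MS}.
Its proof there has two cases, with a different module in each. One case splits
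off an averaging idempotent, and the other uses Green's relations and the
structure of completely simple semigroups. We know of no other proof in the
literature. We show that the augmentation ideal works in all cases, by
comparing the supports of two equations. No structure theory is involved, and
the only exception that remains is a minimal ideal which is a group of order
two, in characteristic two.

The answer to (b) in~\cite{MS} centres on two theorems about generalized group
mapping semigroups \cite[Theorems~15 and~17]{MS} and is summarized in a closing
table. Since these could equally be regarded as the principal results of that
paper, we reprove them as well. The two theorems become special cases of one
formula, which needs no invertibility assumption. For the table we dispense
with socles, projective covers, duality for semilattices and representation
varieties. We also dispense with Kov\'acs's theorem~\cite{Ko} on the algebra of
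the monoid of matrices over a finite field. That theorem now has a simpler
proof~\cite{St1} and an explicit refinement~\cite{HSZ}, but here it is enough
to count the solutions of two linear equations. The line of the table for the
symmetric group is Burnside's theorem, which we quote, as does~\cite{MS}. The
other topics of~\cite{MS}, such as decidability, are not considered.

Our tool for (b) is the fact that a matrix of products of operators on $V$
factors through $V$. This is the Hankel matrix argument from the theory of
weighted automata, see~\cite{CaPa,Fl}. Applying it to differences of semigroup
elements is close in spirit to Bergman's lemma in~\cite{KiRo}. Further
borrowings are indicated where they occur. Related later work includes
Forsberg's treatment of truncated path semigroups~\cite{Fo}, Steinberg's
determination of the least length of an effective completely reducible
representation~\cite{St2}, and the work of Margolis and Steinberg on actions by
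partial maps~\cite{MaSt}.

Section~\ref{s2} contains the proof of the main theorem, which is independent
of everything else, followed by the rank inequality. Section~\ref{s3} deals
with generalized group mapping semigroups. Sections~\ref{s4}--\ref{s6} treat
the individual families, and Section~\ref{s7} collects the answers.

\section{Effective modules}\label{s2}

All semigroups are finite and all modules are finite dimensional. If $S$ is a
monoid and $V$ is effective, then so is $1V$. We may therefore regard every
$S$-module as a unital $\Bbbk S^{\bullet}$-module. The dual of an effective
right module is an effective left module, so upper bounds can be proved on
either side. An effective action by partial maps on $d$ points gives an
effective module of dimension $d$, with undefined values replaced by $0$.

\subsection{A general upper bound}

The \emph{augmentation ideal} $\Delta$ of $\Bbbk S^{\bullet}$ consists of the
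elements whose coefficients sum to zero. It is a two-sided ideal of dimension
$|S^{\bullet}|-1$, and it contains $x-1$ for each $x\in S$.

\begin{theorem}\label{main}
Let $S$ be a finite semigroup and $\Bbbk$ a field. If $\Bbbk$ has
characteristic two, assume that the minimal ideal of $S$ is not a group of
order two. Then $\Delta$ is effective as a left module or as a right module. In
particular, $\effdim_{\Bbbk}(S)\le |S^{\bullet}|-1$.
\end{theorem}

\begin{proof}
Suppose that $\Delta$ is effective on neither side. Then there are $s\ne t$ and
$u\ne v$ in $S$ with $(s-t)\Delta=0=\Delta(u-v)$. As $x-1\in\Delta$, we get
\begin{equation}\label{eq1}
sx-tx=s-t,\qquad xu-xv=u-v\qquad\text{for all }x\in S.
\end{equation}
Put $K=\{s,t\}$ and $L=\{u,v\}$. Comparing supports in \eqref{eq1} gives $Kx=K$
and $xL=L$ for all $x\in S$, whence $K=KL=L$. Thus $Kx=K=xK$ for all $x\in S$.
So $K$ is both an ideal and a group of order two, and is therefore the minimal
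ideal. Its non-identity element $x$ interchanges $s$ and $t$, and \eqref{eq1}
becomes $t-s=s-t$. Hence $\Bbbk$ has characteristic two, contrary to the
hypothesis.
\end{proof}

The case excluded here is also excluded in \cite[Theorem~4]{MS}, so
Theorem~\ref{main} contains that result.

The remaining exception cannot be dropped for monoids of any order $m+2\ge2$.
In characteristic two, take an effective module for the monoid
$\langle x: x^{m+2}=x^m\rangle$. The minimal polynomial of $x$ divides
$X^m(X+1)^2$. A proper divisor would divide $X^{m+1}-X^m$ or, when $m\ge1$,
$X^{m+1}-X^{m-1}$, and two distinct powers of $x$ would then act alike. So the
module has dimension at least $m+2$.

\subsection{A general lower bound}

The next observation drives the rest of the paper.

\begin{lemma}\label{rank}
Let $V$ be an $S$-module and let
$a_1,\dots,a_l,b_1,\dots,b_m\in\Bbbk S^{\bullet}$.
\begin{enumerate}[$($i$)$]
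\item\label{rank.1} The operator $V^m\to V^l$ with block matrix $(a_ib_j)$ has
rank at most $\dim V$.
\item\label{rank.2} If $l=m$, $a_ib_j=0$ for $i>j$, and $a_ib_iV\ne0$ for all
$i$, then $\dim V\ge m$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator is the composite $V^m\to V\to V^l$ of the maps
$(v_j)\mapsto\sum_j b_jv_j$ and $v\mapsto(a_iv)$. This gives \eqref{rank.1}. A
block triangular matrix with $m$ non-zero diagonal blocks has rank at least
$m$, which gives \eqref{rank.2}.
\end{proof}

For effective $V$, the condition $a_ib_iV\neq0$ is automatic when $a_ib_i$ is a
non-zero multiple of $s-t$ with $s\ne t$ in $S$. For example, let $S$ have a
zero $z$ and non-zero idempotents $e_1,\dots,e_n$ which are \emph{orthogonal},
meaning that $e_ie_j=z$ for $i\ne j$. The choice $a_i=b_i=e_i-z$ shows that
\begin{equation}\label{eq2}
\effdim_{\Bbbk}(S)\ge n.
\end{equation}

\section{Effective dimension of generalized group mapping semigroups}\label{s3}

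In this section $S$ is a \emph{generalized group mapping} semigroup with zero
$z$. This means that $S$ has a $0$-minimal ideal $I$ on which its left action
and its right action are both effective. In particular $I^2\ne\{z\}$, so that
$I$ is completely $0$-simple.

We recall how the structure matrix of $I$ is obtained from Rees's theorem,
see~\cite[Chapter~3]{CP}. Fix an idempotent $e\in I\setminus\{z\}$ with maximal
subgroup $G$. Then $I=SeS$ and $eSe=G\cup\{z\}$, and there are disjoint unions
\begin{equation*}
eS=\{z\}\cup Ga_1\cup\dots\cup Ga_l,\qquad
Se=\{z\}\cup b_1G\cup\dots\cup b_mG.
\end{equation*}
Here $l$ and $m$ count the $\mathcal L$-classes and the $\mathcal R$-classes of
$I\setminus\{z\}$, respectively. The \emph{structure matrix} is $P=(a_ib_j)$,
with $z$ read as $0$. We extend any representation
$\rho\colon G\to \mathrm{GL}(U)$ by $\rho(z)=0$. Applying it to the entries of
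$P$ gives an operator $\rho(P)\colon U^m\to U^l$.

\begin{theorem}\label{ggm}
For every field $\Bbbk$,
\begin{equation*}
\effdim_{\Bbbk}(S)=\min_{\rho}\,\rank\rho(P),
\end{equation*}
where $\rho$ runs over the effective representations of $G$ on non-zero spaces.
\end{theorem}

For irreducible $\rho$, the module $W$ below is the classical simple module
attached to $\rho$, see~\cite{GMS}. The separation step at the end of the proof
is also standard, cf.~\cite[Lemma~4.7.8]{RS}.

\begin{proof}
Let $V$ be effective and put $U=(e-z)V\ne0$. This subspace is $G$-invariant,
$e$ acts on it as the identity, and $z$ acts on it as zero. Since
$(g-h)(e-z)=g-h$ for $g,h\in G$, the resulting representation $\rho$ of $G$ is
effective. The operator of Lemma~\ref{rank}\eqref{rank.1} restricts to
$\rho(P)$ on $U^m$. Hence $\rank\rho(P)\le\dim V$.

Conversely, let $\rho$ be effective on $U\neq 0$. Let $S$ act on the functions
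$f\colon eS\to U$ by $(sf)(a)=f(as)$. The functions
\begin{equation*}
f_{b,u}(a)=\rho(ab)u\qquad(b\in Se,\ u\in U)
\end{equation*}
satisfy $sf_{b,u}=f_{sb,u}$, so they span a submodule $W$. As $f_{z,u}=0$ and
$f_{bg,u}=f_{b,\rho(g)u}$ for $g\in G$, the functions $f_{b_j,u}$ already span
$W$. Each $f\in W$ satisfies $f(z)=0$ and $f(ga)=\rho(g)f(a)$, so it is
determined by its values at the $a_i$. Evaluation at the $a_i$ thus identifies
$W$ with the image of $\rho(P)$.

It remains to see that $W$ is effective. Let $s\ne t$. Choose $x\in I$ with
$sx\ne tx$, and then $y\in I$ with $ysx\ne ytx$. Since $I=SeS$, we can write
$y=y'a$ and $x=bx'$ with $a\in eS$ and $b\in Se$. Then $asb\ne atb$. As $\rho$
is injective on $eSe=G\cup\{z\}$, some $u\in U$ has
$\rho(asb)u\ne\rho(atb)u$. Hence $sf_{b,u}$ and $tf_{b,u}$ differ at $a$.
\end{proof}

We now recover \cite[Theorems~17 and~15]{MS}, in that order.

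\begin{corollary}\label{ggmcor}
Let $\Bbbk$ be a field.
\begin{enumerate}[$($i$)$]
\item\label{ggmcor.1} Suppose that $G$ is non-trivial. If $P$ is left
invertible over $\Bbbk G$, then $\effdim_{\Bbbk}(S)=m\cdot\effdim_{\Bbbk}(G)$.
If $P$ is right invertible, the same holds with $l$ in place of $m$.
\item\label{ggmcor.2} Suppose that $G$ is trivial. Then
$\effdim_{\Bbbk}(S)=\rank P$. Moreover, a simple module $M$ with $zM=0\ne IM$
is effective and occurs as a composition factor in every effective module.
\end{enumerate}
\end{corollary}

\begin{proof}
In \eqref{ggmcor.1}, every $\rho(P)$ is injective or, respectively, surjective,
so its rank is $m\dim U$ or $l\dim U$.

In \eqref{ggmcor.2} we have $\rank\rho(P)=\rank P\cdot\dim U$, so the minimum
is attained by the module $W$ built from $U=\Bbbk$. Let $V$ be any module with
$(e-z)V\ne0$. Choose $u\in(e-z)V$ and $\lambda\in V^*$ with $\lambda(u)=1$. The
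module homomorphism sending $v\in V$ to the function $a\mapsto\lambda(av)$
takes $bu$ to $f_{b,1}$ for each $b\in Se$. So $W$ is a subquotient of $V$.
This applies to $V=M$, since $I=SeS$, and gives $M\cong W$. It also applies to
every effective $V$.
\end{proof}

\section{Effective dimension of the classical monoids}\label{s4}

For concrete semigroups it is quicker to use
Lemma~\ref{rank}\eqref{rank.2} directly, and Section~\ref{s3} will not be
needed again.

\subsection{Matrices over a finite field}

The following statement contains \cite[Corollary~18]{MS}, which was deduced
there from Kov\'acs's theorem.

\begin{proposition}\label{mat}
If $q\ne0$ in $\Bbbk$, then
\begin{equation*}
\effdim_{\Bbbk}(\mathrm{Mat}_{n\times n}(\mathbb F_q))\ge\frac{q^n-1}{q-1}.
\end{equation*}
Equality holds if, in addition, $X^{q-1}-1$ has $q-1$ distinct roots in $\Bbbk$.
\end{proposition}

\begin{proof}
Write $[A]$ for the basis element of the semigroup algebra given by a matrix
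$A$. Let $\varepsilon$ be the first standard column vector and put
$E=\varepsilon\varepsilon^T$. Choose one non-zero column vector $v_i$ on each
of the $(q^n-1)/(q-1)$ lines of $\mathbb F_q^n$. With $\lambda$ running over
row vectors, set
\begin{equation*}
a_i=\sum_{\lambda v_i=1}[\varepsilon\lambda]-\sum_{\lambda v_i=0}[\varepsilon\lambda],
\qquad b_j=[v_j\varepsilon^T].
\end{equation*}
We have $[\varepsilon\lambda]b_j=[(\lambda v_j)E]$. If $i\ne j$, then $v_i$ and
$v_j$ are independent, so in each of the two sums $\lambda v_j$ takes every
value exactly $q^{n-2}$ times. Thus $a_ib_j=0$. On the other hand,
$a_ib_i=q^{n-1}([E]-[0])$. The lower bound follows from Lemma~\ref{rank}.

Under the additional hypothesis there is an injective multiplicative map
$\chi\colon\mathbb F_q\to\Bbbk$ with $\chi(0)=0$. Consider the $\Bbbk$-valued
functions on row vectors satisfying $f(c\lambda)=\chi(c)f(\lambda)$ for all
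$c\in\mathbb F_q$. They form a module of dimension $(q^n-1)/(q-1)$ under
$(Af)(\lambda)=f(\lambda A)$. It is effective because it contains the functions
$\lambda\mapsto\chi(\lambda_k)$, $1\le k\le n$, which separate row vectors.
\end{proof}

\subsection{Transformations and binary relations}

Let $\mathcal T_n$, $\mathcal{PT}_n$, $\mathcal{IS}_n$ and $\mathcal B_n$ be
the monoids of maps, partial maps, partial injections and binary relations on
$\{1,\dots,n\}$. Maps act on the left, and relations multiply as Boolean
matrices. The value for $\mathcal B_n$ below goes back to Kim and
Roush~\cite{KiRo}. The value for $\mathcal T_n$ is obtained in
\cite[Corollary~21]{MS} under the assumption that $n!\ne0$ in $\Bbbk$.

\begin{proposition}\label{trans}
Over any field, $\mathcal{PT}_n$, $\mathcal{IS}_n$ and, for $n\ge2$,
$\mathcal T_n$ have effective dimension $n$, and $\mathcal B_n$ has effective
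dimension $2^n-1$.
\end{proposition}

\begin{proof}
The first three monoids act effectively by partial maps on $n$ points, and
$\mathcal B_n$ does so on the $2^n-1$ non-zero Boolean column vectors. This
gives the upper bounds.

For $\mathcal{PT}_n$ and $\mathcal{IS}_n$, apply \eqref{eq2} to the identity
maps of the singletons.

For $\mathcal T_n$, let $b_j$ be the constant map with value $j$, and let $f_i$
send $i$ to $1$ and all other points to $2$. With $a_i=f_i-b_2$ we have
$a_ib_j=\delta_{ij}(b_1-b_2)$, so Lemma~\ref{rank} applies.

For $\mathcal B_n$, let $z$ be the empty relation, $e=\{(1,1)\}$ and
$r_T=\{1\}\times T$. For non-empty $X,Y\subseteq\{1,\dots,n\}$ put
\begin{equation*}
a_X=\sum_{T\subseteq X}(-1)^{|T|}r_T,\qquad b_Y=Y\times\{1\}.
\end{equation*}
The product $r_Tb_Y$ is $z$ if $T\cap Y=\emptyset$ and is $e$ otherwise. As the
coefficients of $a_X$ sum to zero, we get
\begin{equation*}
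a_Xb_Y=(z-e)\sum_{T\subseteq X\setminus Y}(-1)^{|T|}=
\begin{cases}z-e,&\text{if }X\subseteq Y;\\0,&\text{otherwise.}\end{cases}
\end{equation*}
List the subsets in order of non-decreasing size and apply Lemma~\ref{rank}.
\end{proof}

\section{Effective dimension of cyclic, nilpotent and path semigroups}\label{s5}

\subsection{Cyclic semigroups}

Let $C_{m,n}$ be the semigroup $\langle x:x^{n+1}=x^m\rangle$. The
representations used here, and the appeal to minimal polynomials in the
nilpotent case, are from~\cite{MS}.

\begin{proposition}\label{cyclic}
Let $2\le m\le n$, and suppose that $\Bbbk^{\times}$ has an element $\xi$ of
order $d=n-m+1$. Then $\effdim_{\Bbbk}(C_{m,n})$ is $m$ if $n=m$, and is $m+1$
if $n>m$.
\end{proposition}

\begin{proof}
On an effective module, the minimal polynomial of $x$ divides $X^m(X^d-1)$ but
not $X^{m-1}(X^d-1)$. It is therefore a multiple of $X^m$. It is a proper
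multiple when $n>m$, for then $x^m\ne x^{m+1}$. These lower bounds are attained
by sending $x$ to the nilpotent Jordan block $J$ of size $m$ if $n=m$, and to
$J\oplus(\xi)$ if $n>m$.
\end{proof}

\subsection{Free nilpotent semigroups and path semigroups}

The free nilpotent semigroup $N_{m,n}$ consists of the non-empty words of
length less than $n$ in $m\ge1$ letters, together with a zero which replaces
all longer words. The path semigroup of a finite acyclic quiver consists of its
paths, including the empty path at each vertex, and a zero which replaces all
undefined concatenations.

In~\cite{MS} both are handled by representation varieties over an algebraically
closed field. We use explicit weights instead, as \cite[Theorem~26]{MS} does
for free commutative nilpotent semigroups; compare also~\cite{Fo}. Call a
finite family of non-zero scalars \emph{separating} if different subfamilies
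have different products. Over $\mathbb C$, distinct primes will do. Any
infinite field has a separating family of any size $r$, namely
$c,c^2,c^4,\dots,c^{2^{r-1}}$, where $c\neq 0$ has multiplicative order at
least $2^r$, possibly infinite.

\begin{proposition}\label{nilp}
Over an infinite field, the semigroup $N_{m,n}$ with $n\ge2$ and the path
semigroup of a finite acyclic quiver with $n$ vertices both have effective
dimension $n$.
\end{proposition}

\begin{proof}
The first semigroup contains $C_{n,n}$, and in the second the $n$ empty paths
are orthogonal idempotents. So the lower bounds follow from
Proposition~\ref{cyclic} and \eqref{eq2}.

For $N_{m,n}$, choose separating weights $w(x,i)$, indexed by the letters $x$
and by $1\le i<n$. On a space with basis $v_1,\dots,v_n$ put
$xv_i=w(x,i)v_{i+1}$ for $i<n$ and $xv_n=0$. Words of length at least $n$ act
as zero. A word $x_k\cdots x_1$ with $k<n$ sends $v_1$ to the non-zero vector
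$w(x_1,1)\cdots w(x_k,k)v_{k+1}$, from which the word can be recovered.

For the quiver, give the arrows separating weights. Send the zero to $0$, and
send a path from $i$ to $j$ to the matrix unit $E_{ij}$ multiplied by the
weights of its arrows. This is a representation. It is effective because, in an
acyclic quiver, a path repeats no arrow and is determined by its starting point
and its set of arrows.
\end{proof}

\section{Bands}\label{s6}

The upper bounds in this section use the constructions of~\cite{MS}. The lower
bounds are again instances of Lemma~\ref{rank}.

\subsection{Rectangular bands}

Let $R_{m,n}$ be the set $\{1,\dots,m\}\times\{1,\dots,n\}$ with the product
$(i,j)(i',j')=(i,j')$.

\begin{proposition}\label{rect}
Let $|\Bbbk|\ge\max(m,n)$. Then $\effdim_{\Bbbk}(R_{m,n})$ is $3$ if both $m$
and $n$ exceed $1$, and is $2$ if exactly one of them does.
\end{proposition}

\begin{proof}
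Suppose first that $m,n>1$. Put $e=(1,1)$, $f=(2,1)$ and $g=(1,2)$, so that
$ef=ge=gf=e$. Take
\begin{equation*}
(a_1,a_2,a_3)=(1,g,e),\qquad (b_1,b_2,b_3)=(f-e,1-e,1).
\end{equation*}
Then $a_ib_j=0$ for $i>j$, and the diagonal products are $f-e$, $g-e$ and $e$.
None of them annihilates an effective module; for $e$ this is because $e$
generates $R_{m,n}$ as an ideal. So the effective dimension is at least $3$.
For the converse, choose distinct scalars $\alpha_i$ and distinct scalars
$\beta_j$, and send $(i,j)$ to $(1,\alpha_i,0)^T(1,0,\beta_j)$.

If $m=1$, omit the pair $(a_1,b_1)$ and the second coordinate of both vectors.
If $n=1$, omit the pair $(a_2,b_2)$ and the third coordinate.
\end{proof}

\subsection{Free left regular bands}

The free left regular band $F_n$ is the monoid of words over an $n$-letter
alphabet $A$, two words being identified when they have the same letters in the
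same order of first occurrence.

\begin{proposition}\label{lrb}
For $n\ge2$ and any field, $\effdim_{\Bbbk}(F_n)=\binom n2+n+1$.
\end{proposition}

\begin{proof}
Let $V$ be effective. For each $X\subseteq A$ with $|A\setminus X|\le2$, choose
a word $a_X$ whose set of letters is $X$, choose an order on $A\setminus X$,
and put
\begin{equation*}
b_X=a_X\prod_{c\in A\setminus X}(1-c).
\end{equation*}
The choices can be made so that $b_XV\ne0$. Indeed, for $X=A$ there are at
least two candidates for $a_X$ in $F_n$, and at most one acts as zero. For
$A\setminus X=\{c\}$ we have $b_X=a_X-a_Xc$. For $A\setminus X=\{c,d\}$ the two
orders give elements whose difference is $a_Xcd-a_Xdc$, so they cannot both
annihilate $V$.

Now $a_Xb_X=b_X$, as $a_X$ is idempotent. If $c\in X\setminus Y$, then $1-c$ is
a factor of $b_Y$. Since $w(1-c)=0$ for every word $w$ containing $c$, it
follows that $a_Xb_Y=0$. Listing the $\binom n2+n+1$ subsets in order of
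non-decreasing size, we obtain the lower bound from Lemma~\ref{rank}.

For the upper bound, order $A$ and take as points a symbol $*$, the letters,
and the pairs $(c,d)$ of letters with $c<d$. Let a letter $c$ act on the right
as follows. It is undefined at $c$ and at the pairs $(b,c)$, it sends the pairs
$(c,d)$ to $*$, and it fixes all other points. The action of a word at $c$
records exactly whether $c$ occurs in it. Its action at $(c,d)$ records exactly
which of $c$ and $d$, if either, occurs first. We thus have an effective action
of $F_n$ by partial maps on $\binom n2+n+1$ points.
\end{proof}

\section{The table of effective dimensions over $\mathbb C$}\label{s7}

Propositions~\ref{mat}--\ref{lrb} prove every line of the table
in~\cite{MS} apart from the first, which is Burnside's theorem, see
\cite[Chapter~19, \S8, Theorem~22]{BZ}.

\begin{center}
\begin{tabular}{|l||c|}
\hline
$S$ & $\effdim_{\mathbb C}(S)$\\
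\hline\hline
Symmetric group of degree $n$ & $n-1$\\
\hline
$\mathcal T_n$ $(n\ge2)$, $\mathcal{PT}_n$, $\mathcal{IS}_n$ & $n$\\
\hline
$\mathrm{Mat}_{n\times n}(\mathbb F_q)$ & $(q^n-1)/(q-1)$\\
\hline
$\mathcal B_n$ & $2^n-1$\\
\hline
$C_{m,m}$ $(m\ge2)$ & $m$\\
\hline
$C_{m,n}$ $(n>m\ge2)$ & $m+1$\\
\hline
$N_{m,n}$ $(n\ge2)$ & $n$\\
\hline
Path semigroup, acyclic quiver with $n$ vertices & $n$\\
\hline
$R_{m,1}$ and $R_{1,m}$ $(m\ge2)$ & $2$\\
\hline
$R_{m,n}$ $(m,n\ge2)$ & $3$\\
\hline
$F_n$ $(n\ge2)$ & $\binom n2+n+1$\\
\hline
\end{tabular}
\end{center}

\medskip

Some of the restrictions on the parameters are not displayed in~\cite{MS}, but
the formulae fail without them. The semigroups $\mathcal T_1$, $N_{m,1}$ and
$C_{1,1}$ are trivial and have effective dimension $0$. The semilattice $F_1$
and the cyclic groups $C_{1,n}$ with $n>1$ embed in the multiplicative monoid
of $\mathbb C$ and have effective dimension $1$.

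\end{document}
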